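\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\supp}{supp}
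\DeclareMathOperator{\ord}{ord}
\newcommand{\RHom}{R\mathscr{H}om}

\title[The growth filtration of regular holonomic $\cD$-modules]{Regular covers and the growth filtration of regular holonomic $\cD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $X$ be a complex manifold of dimension $n$. The linear subanalytic site $X_{sal}$ of Guillermou and Schapira \cite{GS} is defined by the finite covers $U=\bigcup U_i$ of relatively compact open subanalytic sets for which $\dist(x,X\setminus U)\le C\max_i\dist(x,X\setminus U_i)$. Parusi\'nski \cite{Pa} proved that every $U$ has such a cover by topological balls. This is used in \cite{GS} to construct a right adjoint $\rho_{sal}^!$ of the direct image from the subanalytic site $X_{sa}$, and then to filter $\cD$-modules by order of growth. In this paper we show that the resulting filtration is good.

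For $s\ge0$ let $\cO^s$ be the Dolbeault complex on $X_{sal}$ whose sections of degree $q$ on $U$ are the smooth $(0,q)$-forms $u$ with
$|\partial^\alpha u|\le C_\alpha\dist(\cdot,X\setminus U)^{-s-q-|\alpha|}$ for all $\alpha$.
For a regular holonomic $\cD_X$-module $\cM$ with solution complex $\Sol\cM$, Guillermou and Schapira set
\begin{equation}\label{def}
F^s\cM=\rho_{sa}^{-1}\RHom(\Sol\cM,\rho_{sal}^!\cO^s),
\end{equation}
where $\rho_{sa}:X\to X_{sa}$ is the natural morphism. These complexes depend functorially on $\cM$. By Kashiwara's Riemann--Hilbert correspondence \cite{Ka}, their limit as $s\to\infty$ is $\cM$. Three questions are left open in Chapter 5 of \cite{GS}. Is $H^0F^\bullet\cM$ a good filtration? Does the cohomology in the other degrees disappear after a bounded increase of $s$? Does $F^s\cM$ change only at a discrete set of values of $s$? We answer all three.

\begin{thm}\label{good}
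Let $\cM$ be a regular holonomic $\cD_X$-module and let $s>0$. Then:
\begin{enumerate}
\item $H^jF^s\cM=0$ for $j<0$, and $H^0F^s\cM\to\cM$ is injective;
\item the image $\cM^s$ of this map is a coherent $\cO_X$-module, and $(\cM^{s+k})_{k\in\N}$ is a good filtration of $\cM$.
\end{enumerate}
\end{thm}

Thus, locally and for large $k$, the module $\cM^{s+k+1}$ is generated by $\cM^{s+k}$ and its first derivatives. By (1) the functor $\cM\mapsto\cM^s$ is left exact, so submodules carry the induced filtration.

The theorem is false for the naive growth filtration. Take $f=y(y-x^2)$ and $\cM=\cO_{\C^2}[1/f]$. Then $f^{-k}$ has growth of order $2k$ along $f=0$. But the residue of $x^{4k-3}\,dx\,dy/y^k(y-x^2)^k$ is not zero. Hence the image of $f^{-k}$ in $H^2_{[0]}(\cO)$ has order at least $4k-3$, and $f^{-k}$ has order at least $4k-O(1)$ in any good filtration.

\begin{thm}\label{loss}
On every relatively compact open subset of $X$ there is an integer $r$ such that $H^jF^s\cM\to H^jF^{s+r}\cM$ is zero for all $j\ne0$ and all $s\ge0$.
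\end{thm}

The answer to the third question is positive for the filtration and negative for the complexes.

\begin{thm}\label{jumps}
On every relatively compact open subset of $X$ there is a finite set $Z\subset\R$ such that $\cM^s=\cM^t$ whenever $0<s\le t$ and $[s,t]\cap(Z+\Z)=\emptyset$. On the other hand, for $\cM=\cO_{\C^2}[1/z]$, $k\in\Z$ and $0\le k-1<s<t<k$, the map $H^1F^s\cM\to H^1F^t\cM$ is not surjective.
\end{thm}

Global good filtrations have been constructed by other methods: microlocally by Kashiwara and Kawai \cite{KK}, by Malgrange \cite{Ma} for all holonomic modules, and by Saito \cite{Sa} for Hodge modules. These results do not concern \eqref{def}, which is built from the metric topology of $\Sol\cM$ and from sup norms. By Theorem \ref{good} it agrees with each of those filtrations up to a locally bounded shift.

The proofs rest on the regular covers of \cite{Pa} and on the quasi-convex decomposition of \cite{Ku}. We replace open sets by Lipschitz functions and obtain a finite model of any constructible sheaf that describes it at all scales at once (Proposition \ref{model}). Related ideas are the convolution with balls of \cite{KS3}, the resolutions of persistence modules of \cite{Mi}, and the metric homology of \cite{FHPS}. Theorem \ref{loss} follows by making the d\'evissage of \cite{Ka} quantitative. Theorems \ref{good} and \ref{jumps} allow no loss in $s$. For them we rescale, compare the limits with nearby cycles, and characterize $\cM^s$ by the growth of periods.

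We write $\vee,\wedge$ for $\max,\min$. In an ambient space $M$ we set $d_U=1\wedge\dist(\cdot,M\setminus U)$ for $U$ open and $e_Z=1\wedge\dist(\cdot,Z)$ for $Z$ closed. Subanalytic means globally subanalytic, and constructible complexes are bounded. For sheaves we follow \cite{KS1}.

\section{Proofs}

\subsection{Reduction to the case of a torus}
For an $\R$-constructible complex $G$ define $F^sG$ by \eqref{def} with $G$ in place of $\Sol\cM$. Let $\rho:X\to X_{sal}$ be the natural morphism. By adjunction, $H^jF^sG$ is the sheaf associated to $B\mapsto\Ext^j(R\rho_*(G_B),\cO^s)$, where $B$ runs over small balls. For $B\Subset B'$ there are natural morphisms $(R\rho_*G)_B\to R\rho_*(G_B)\to(R\rho_*G)_{B'}$. So $H^jF^sG$ is also associated to
\begin{equation}\label{local}
B\mapsto\Ext^j\big((R\rho_*G)|_B,\cO^s|_B\big).
\end{equation}
This is the only description we use. It is local in $G$, and so are our theorems. We may therefore assume that $X=\C^n/\Z[i]^n$ and that $G$ is an $\R$-constructible complex on $X$ equal to $\Sol\cM$ on a ball $\Omega$. By a \emph{torus} we mean a product of circles, with its flat distance $|x-y|$.

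\subsection{The Lipschitz spectrum}
Let $M$ be a compact subanalytic subset of a torus, and let $L(M)$ be the set of subanalytic Lipschitz functions $M\to[0,\infty)$. Write $\delta\preceq\eta$ if $\delta\le C\eta$ for some $C$. Identifying functions that dominate each other, we get a distributive lattice. Let $\widetilde M$ be the space of its prime filters. The sets $[\delta]=\{\mathfrak p;\ \delta\in\mathfrak p\}$ form a basis of quasi-compact open sets, and $[\delta]\subset\bigcup_{i=1}^k[\delta_i]$ if and only if $\delta\preceq\max\delta_i$. Let $\C_\delta$ be the constant sheaf on $[\delta]$ extended by zero.

There is a continuous map $\sigma:M\to\widetilde M$ with $\sigma^{-1}[\delta]=\{\delta>0\}$, and $\sigma^{-1}R\sigma_*=\mathrm{id}$. A subanalytic Lipschitz map induces a map of spectra, denoted by the same letter. For compact subanalytic $Z\subset M$ we have $\widetilde Z=\widetilde M\setminus[e_Z]$. Indeed, subanalytic Lipschitz functions extend from $Z$, and $\delta|_Z\preceq\eta|_Z$ if and only if $\delta\preceq\eta\vee e_Z$.

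\begin{lem}\label{retract}
If $\Gamma$ is a subanalytic Lipschitz retract of a torus $M$, then $R\sigma_*\C_\Gamma=\C_{\widetilde\Gamma}$.
\end{lem}

\begin{proof}
Let first $\Gamma=M$. The stalk of $R^j\sigma_*\C$ at $\mathfrak p$ is $\varinjlim_{\delta\in\mathfrak p}H^j(\{\delta>0\},\C)$. By \cite[Theorem 0.2]{Pa}, $U=\{\delta>0\}$ is a finite union of open subanalytic topological balls $U_i$ with $d_U\preceq\max d_{U_i}$. Since $\delta\preceq d_U$, some $\delta\wedge d_{U_i}$ belongs to $\mathfrak p$. So contractible sets are cofinal in the limit. In general, the stalks for $\Gamma$ are retracts of the stalks for $M$.
\end{proof}

A \emph{model} $K$ is a finite-dimensional complex of vector spaces with a homogeneous basis, whose $i$-th element is labelled by a function $\delta_i\in L(M)$. We require that the coefficient of the differential from $i$ to $i'$ vanish unless $\delta_i\le\delta_{i'}$. A model defines a complex $\bigoplus\C_{\delta_i}$ on $\widetilde M$, also denoted by $K$. It also defines complexes on $M$,
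$$K_r=\bigoplus_i\C_{\{\delta_i>r\}}\qquad(r\ge0),$$
with transition maps $K_r\to K_{r'}$ for $r\ge r'$. We call $K$ a \emph{model of $G$} if an isomorphism $K\simeq R\sigma_*G$ is given. Then $K_0\simeq G$.

Let $M$ be a torus. For $0\le s<\infty$ let $\cE^s(\delta)$ be the space of smooth functions $f$ on $\{\delta>0\}$ with $|\partial^\alpha f|\le C_\alpha\delta^{-s-|\alpha|}$ for all $\alpha$. Let $\cE^\infty(\delta)$ consist of all smooth functions on this set. For small $c>0$, the set $\{\delta>0\}$ has a Whitney partition of unity: it is bounded in $\cE^0(\delta)$, has bounded multiplicity, and is subordinate to balls $B(x_a,c\delta(x_a))$, see \cite[\S1.4]{Ho2}. The partition for $\delta\vee\eta$ gives $\chi\in\cE^0(\delta\vee\eta)$ equal to $1$ where $\delta\ge2\eta$ and to $0$ where $\eta\ge2\delta$. Writing $f=(1-\chi)f+\chi f$ we see that
$$0\to\cE^s(\delta\vee\eta)\to\cE^s(\delta)\oplus\cE^s(\eta)\to\cE^s(\delta\wedge\eta)\to0$$
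is exact. By induction on the size of a cover, as in \cite[\S2.2]{GS}, $\cE^s$ is a sheaf on $\widetilde M$ with no higher cohomology on any $[\delta]$.

The rule $U\mapsto[d_U]$ is a morphism of sites $\tau:\widetilde X\to X_{sal}$, and $\cO^s$ is $R\tau_*$ of the Dolbeault complex with coefficients $\cE^{s+q}$ in degree $q$. Moreover $\tau^{-1}R\rho_*G\simeq R\sigma_*G$. Indeed, since $\delta\preceq d_{\{\delta>0\}}$, the stalks of both sides are limits of $H^j(U,G)$ over the same sets $U$. Hence, if $K$ is a model of $G$, the groups \eqref{local} are the cohomology of
\begin{equation}\label{complex}
A^s(B)=\bigoplus_{i,q}\cE^{s+q}(\delta_i\wedge d_B)\otimes\textstyle\bigwedge^{0,q}.
\end{equation}
The summand $(i,q)$ has degree $q-\deg i$. The differential $D$ is the sum, with the usual signs, of $\db$ and the transposed differential of $K$.

The complex $A^\infty(B)$ computes $\Ext^j(G|_B,\cO_B)$. By the \L ojasiewicz inequality, $\bigcup_{s<\infty}\cE^s(\delta)$ is the space of temperate smooth functions. So $\varinjlim_sH^jF^sG$ is the temperate cohomology of \cite{Ka}, \cite{KS2}. It is regular holonomic where $G$ is $\C$-constructible. For $G=\Sol\cM$ it is $\cM$ if $j=0$, and zero otherwise.

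\subsection{Unimodal decomposition}
Let $M$ be compact subanalytic and $I=[0,1]$. We call $\delta\in L(M\times I)$ \emph{unimodal} if all the sets $\{t;\ \delta(x,t)>r\}$ are intervals, possibly empty. The minimum of two unimodal functions is unimodal. We set $\mu\delta(x)=\max_t\delta(x,t)$.

\begin{lem}\label{unimodal}
Every $\delta\in L(M\times I)$ is the maximum of finitely many unimodal elements of $L(M\times I)$.
\end{lem}

\begin{proof}
We may assume that $\delta$ is $1$-Lipschitz. By cell decomposition, $M$ is a finite union of subanalytic sets $A$ with the following property. There are continuous subanalytic functions $0=t_0<\dots<t_k=1$ on $A$, and on each $[t_i(x),t_{i+1}(x)]$ the function $\delta(x,\cdot)$ is weakly monotone, in a direction chosen independently of $x\in A$. By \cite[Theorem A]{Ku} we may assume that $A$ is quasi-convex: any $x,x'\in A$ are joined in $A$ by an arc of length at most $C|x-x'|$.

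Call $\tau=t_i$ a peak if $\delta$ increases towards $t_i$ on the adjacent intervals. Set $m(x)=\delta(x,\tau(x))$. If $x,x'$ are near a given point of $A$, then $\tau(x')$ lies in an interval adjacent to $\tau(x)$. Hence $m(x)\ge\delta(x,\tau(x'))\ge m(x')-|x-x'|$, and $m$ is locally $1$-Lipschitz on $A$. Now let $x,x'\in A$ be arbitrary, and let $t$ lie between $\tau(x)$ and $\tau(x')$. Then $t=\tau(x'')$ for some $x''$ on the arc joining them, so
\begin{equation}\label{ridge}
\delta(x,t)\ge m(x'')-|x-x''|\ge m(x)-2C|x-x'|.
\end{equation}
Let $g(x,t)\le m(x)$ be the minimum of $\delta(x,\cdot)$ between $t$ and $\tau(x)$. For $y\in M$ put
\begin{align*}
\hat g(y,t)&=0\vee\sup_{x\in A}\big(g(x,t)-(4C+1)|x-y|\big),\\
\eta(y,t)&=\max_{t'\le t}\hat g(y,t')\wedge\max_{t''\ge t}\hat g(y,t'').
\end{align*}
Then $\eta$ is subanalytic, Lipschitz and unimodal.

We claim that $\eta\le\delta$. Suppose $\eta(y,t)>r\ge0$. There are $t'\le t\le t''$ and $x,x'\in A$ with
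$$g(x,t')>r+(4C+1)|x-y|,\qquad g(x',t'')>r+(4C+1)|x'-y|.$$
If $t$ lies between $t'$ and $\tau(x)$, or between $\tau(x')$ and $t''$, then $\delta(y,t)>r$ at once. Otherwise $t$ lies between $\tau(x)$ and $\tau(x')$. By symmetry assume $|x'-y|\le|x-y|$. Then \eqref{ridge} gives $\delta(y,t)\ge m(x)-(4C+1)|x-y|>r$.

Finally, from any $(x,t)\in A\times I$ one reaches a peak by moving $t$ in the direction of increase. For that peak $\eta(x,t)\ge g(x,t)=\delta(x,t)$.
\end{proof}

\begin{lem}\label{homotopy}
Let $\pi:M\times I\to M$ be the projection. Then $\cF\simeq R\pi_*\pi^{-1}\cF$ for every sheaf $\cF$ on $\widetilde M$.
\end{lem}

\begin{proof}
The sets $[\delta]$ with $\delta$ unimodal form a basis stable under intersections. If $[\delta]\subset\bigcup[\eta_b]$ then $\delta=\max(\delta\wedge C\eta_b)$ for some $C$. So the covers given by equalities $\delta=\max\delta_a$, with $\delta_a$ unimodal, are cofinal. For such a cover the complex
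$$\cdots\to\bigoplus_{a<b}\C_{\mu(\delta_a\wedge\delta_b)}\to\bigoplus_a\C_{\mu\delta_a}\to\C_{\mu\delta}\to0$$
is exact. To see this fix $\mathfrak p\in\widetilde M$. Among the finitely many functions involved, the minimum of those in $\mathfrak p$ is not dominated by the maximum of the others. Hence there are $x$ and $r$ such that those in $\mathfrak p$ are exactly those exceeding $r$ at $x$. The stalk at $\mathfrak p$ is then either zero or the augmented chain complex of the nerve of a cover of the interval $\{t;\ \delta(x,t)>r\}$ by relatively open intervals. It is acyclic.

We may assume $\cF$ injective. The inverse image presheaf is $[\delta]\mapsto\cF([\mu\delta])$. By the above its augmented \v Cech complexes are exact for a cofinal family of covers. By Cartan's criterion it agrees with $\pi^{-1}\cF$ on our basis, and $\pi^{-1}\cF$ is acyclic there. The basis contains all the sets $\pi^{-1}[\eta]$.
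\end{proof}

\subsection{Integration along a circle}
Let now $\pi:M\times S^1\to M$. Write $S^1$ as a union of two closed arcs with common ends. By Lemma \ref{homotopy} the corresponding Mayer--Vietoris resolution of $\pi^{-1}\cF$ is $\pi_*$-acyclic. It gives a functorial isomorphism $R\pi_*\pi^{-1}\cF\simeq\cF\oplus\cF[-1]$, and so a trace $R\pi_*\pi^{-1}\cF\to\cF[-1]$. We call $\delta\in L(M\times S^1)$ unimodal if, for some closed arc $I$ shorter than a half circle, it is supported in $M\times I$ and unimodal there. This class is again stable under $\wedge$.

\begin{lem}\label{trace}
For unimodal $\delta$, the composition $R\pi_*\C_\delta\to R\pi_*\pi^{-1}\C_{\mu\delta}\to\C_{\mu\delta}[-1]$ is an isomorphism.
\end{lem}

\begin{proof}
Identify the arc $I$ with $[0,1]$ and work first on $M\times I$. Let $\delta_+(x,t)=\max_{t'\le t}\delta(x,t')$ and $\delta_-(x,t)=\max_{t'\ge t}\delta(x,t')$. Let $c,q:M\times I\times I\to M\times I$ send $(x,t,\lambda)$ to $(x,\lambda t)$ and $(x,t)$. Since $\delta_+\circ c\le\delta_+\circ q$, a class $\xi\in H^j(\pi^{-1}[\eta],\C_{\delta_+})$ pulls back by $c$ to a class with coefficients in $q^{-1}\C_{\delta_+}$. Its restrictions to $\lambda=1$ and $\lambda=0$ are $\xi$ and $0$. They are equal by Lemma \ref{homotopy}. Thus $R\pi_*\C_{\delta_+}=0$, and likewise $R\pi_*\C_{\delta_-}=0$.

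Put $\cF=\pi^{-1}\C_{\mu\delta}$. Since $\delta_+\wedge\delta_-=\delta$ and $\delta_+\vee\delta_-=\mu\delta\circ\pi$, we have $\cF/\C_\delta=\cF/\C_{\delta_+}\oplus\cF/\C_{\delta_-}$. So restriction to the two ends gives $R\pi_*(\cF/\C_\delta)\simeq\C_{\mu\delta}^2$. Hence $R\pi_*\C_\delta\simeq R\pi_*\cF'$, where $\cF'\subset\cF$ is the kernel of the restriction to the ends. On $M\times S^1$, the sheaf $\cF'$ is the kernel of the restriction of $\pi^{-1}\C_{\mu\delta}$ to the complementary closed arc. By Lemma \ref{homotopy}, $R\pi_*\cF'$ maps isomorphically to $R^1\pi_*\pi^{-1}\C_{\mu\delta}[-1]$.
\end{proof}

Let $K'$ be a model on $M\times S^1$. By Lemma \ref{unimodal}, applied after cutting with bump functions on short arcs, there is a finite ordered set of unimodal functions such that each label $\delta_i$ is the maximum of those members that are $\le\delta_i$. Replace $\C_{\delta_i}$ by the \v Cech complex of the cover by all these members. This is functorial in $i$. We get a model $K''$ with unimodal labels and a map $K''\to K'$, which is a quasi-isomorphism on the spectrum and at every level $r$. Let $\mu K''$ be obtained by applying $\mu$ to the labels. Lemma \ref{trace} and its evident analogue for ordinary sheaves give
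\begin{equation}\label{push}
R\pi_*K'\simeq\mu K''[-1],\qquad R\pi_*(K'_r)\simeq(\mu K'')_r[-1].
\end{equation}
The isomorphisms on the right are zigzags of chain maps that commute with the transition maps.

\subsection{Finite models}
Let $M$ be a torus and $r\ge0$ small. Define $a,q:M\times\overline B(0,r)\to M$ by $a(x,b)=x+b$ and $q(x,b)=x$, and put $G^{(r)}=Rq_*a^{-1}G$. The stalk of $G^{(r)}$ at $x$ is $R\Gamma(\overline B(x,r),G)$.

\begin{prop}\label{model}
Every $\R$-constructible complex $G$ on $M$ has a model $K$ with $1$-Lipschitz labels such that, for some $C\ge1$ and all small $r>0$:
\begin{enumerate}
\item[(a)] if $H^j(\overline B(x,r),G)=0$, then $H^j(K_r)_x\to H^j(K_{r/C})_x$ is zero;
\item[(b)] the restriction $G^{(r)}\to G$ factors through $K_{r/C}\to K_0\simeq G$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite{OS}, \cite{CP}, a compact subanalytic set has subanalytic triangulations of class $C^1$ compatible with given subanalytic subsets. So there is a Lipschitz triangulation $\phi:|\Sigma|\to M$ such that the cohomology sheaves of $G$ are constant on the open simplices. Then $G$ is represented by a bounded complex of finite sums of sheaves $\C_{\phi(\Delta)}$, with $\Delta$ a closed simplex, whose differentials are constant matrices of restriction maps. (These sheaves are the indecomposable injectives among sheaves constant on open simplices; see \cite[\S8.1]{KS1} for the passage to derived categories.)

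Place $|\Sigma|$ in a small cube of a torus $T$. Give $M\times T$ the maximum of the two distances, and let $\pi:M\times T\to M$ be the projection. Let $\Gamma_\Delta\subset M\times T$ be the graph of $\phi|_\Delta$. Replacing $\C_{\phi(\Delta)}$ by $\C_{\Gamma_\Delta}$ we get a complex $G'$ with $R\pi_*G'=G$. Since $\Delta$ is convex, $\Gamma_\Delta$ is a Lipschitz retract of $M\times T$. By Lemma \ref{retract}, replacing $\C_{\Gamma_\Delta}$ by $[\C_{e_{\Gamma_\Delta}}\to\C_1]$ gives a model $K'$ of $G'$. Repeated use of \eqref{push} gives a model $K$ of $G$ with $K_r\simeq R\pi_*K'_r$.

Up to quasi-isomorphism, $K'_r$ is the complex with terms $\C_{Y_{\Delta,r}}$, where
$$Y_{\Delta,r}=\{e_{\Gamma_\Delta}\le r\}\ \supset\ Z_{\Delta,r}=\{(x,t);\ t\in\Delta,\ |x-\phi(t)|\le r\}.$$
The complex with terms $\C_{Z_{\Delta,r}}$ has direct image $G^{(r)}$. So restriction gives maps $K_r\to G^{(r)}$, compatible with the transition maps and invertible for $r=0$. Let $N_r$ be their cones.

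Let $L$ be a Lipschitz constant of $\phi$ and $r'=(1+L)r$. Move $t$ along the segment to its nearest point in $\Delta$. This deforms $Y_{\Delta,r}$ inside itself into $Z_{\Delta,r'}$, preserves $x$, and fixes $Z_{\Delta,r}$. Hence the inclusion of pairs $(Y_{\Delta,r},Z_{\Delta,r})\subset(Y_{\Delta,r'},Z_{\Delta,r'})$ is zero on the relative cohomology of the fibres of $\pi$. Our complexes have finitely many terms, so for some $C$ the map $N_r\to N_{r/C}$ is zero on cohomology sheaves. This gives (a).

A composition of $k$ such maps, between complexes with cohomology in $k$ fixed consecutive degrees, is zero in the derived category. So, after enlarging $C$, the map $G^{(r)}\to G^{(r/C)}$ lifts to $K_{r/C}$. This gives (b), which does not depend on the choice of the isomorphism $K_0\simeq G$. Dividing all labels by a large constant only changes $C$.
\end{proof}

\subsection{The case of normal crossings}\label{nc}
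Let $\cR=\bigoplus_k\hbar^k\cD_k$ be the Rees ring of $\cD_X$, where $\cD_k$ is the sheaf of operators of order $\le k$. Then $\cN^j(G)=\bigoplus_{k\in\N}H^jF^kG$ is a graded $\cR$-module on which $\hbar$ acts by the transition maps.

Call a graded $\cR$-module $\cN$ \emph{null} if it is locally killed by a power of $\hbar$. Call it \emph{tame} if its $\hbar$-torsion is null, $\varinjlim\cN_k$ is a coherent $\cD_X$-module, and locally the images of the $\cN_k$ lie between two shifts of a good filtration. Good filtrations induce good filtrations on coherent submodules and quotients, and any two are locally within a bounded shift. It follows that tame modules are stable under kernels, cokernels, extensions and direct summands. Coherent graded $\cR$-modules are tame. We call $G$ tame if all $\cN^j(G)$ are. This property is local, and is stable under shifts, cones and direct summands.

\begin{lem}\label{normal}
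Let $U$ be the complement of $z_1\cdots z_l=0$ in a polydisc centred at $0$, and let $G$ be a local system $L$ on $U$ extended by zero. Then $G$ is tame near $0$.
\end{lem}

\begin{proof}
Cover each punctured disc by four half discs, and cover $U$ by the resulting products. This is a linear cover, and its nonempty intersections $V$ are convex. They have Lipschitz boundary, so $R\rho_*\C_V=\C_V$ by \cite[\S2.4]{GS}, and $R\sigma_*\C_V=\C_{d_V}$. Use the \v Cech resolution of $G$ and a Whitney partition of unity. We find that near $0$ the sheaves $H^jF^sG$ are the cohomology of the Dolbeault complex of $L^\vee$-valued forms on $U$ whose coefficients, in flat frames on sectors, satisfy
$$|\partial^\alpha u|\le C_\alpha d^{-s-q-|\alpha|},\qquad d=\min(1,|z_1|,\dots,|z_l|).$$

Let $E$ be Deligne's extension of $L^\vee\otimes\cO$ \cite{De}. It has a frame in which $z_i\partial_i$, $i\le l$, acts by a constant matrix $R_i$ whose eigenvalues have real parts in $(-1,0]$. Passing to this frame changes $s$ by a bounded amount, so we may measure growth in it.

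Let $f$ be a closed $(0,q)$-form, $q>0$, with $|\partial^\alpha f|\le C_\alpha d^{-k-|\alpha|}$. The weight $\Phi=k\log(1+\sum_{i\le l}|z_i|^{-2})$ is plurisubharmonic, and $e^{-\Phi}$ is comparable to $d^{2k}$. By H\"ormander's theorem for bounded pseudoconvex domains \cite{Ho1}, on a smaller polydisc $f=\db u$ with $u\in L^2(e^{-\Phi})$. The solution of least norm also satisfies $\db^*_\Phi u=0$. Interior elliptic estimates on balls of radius $cd$ give $|\partial^\alpha u|\le C_\alpha d^{-k-n-|\alpha|}$ near $0$. Hence $\cN^q(G)$ is null for $q>0$.

By Laurent expansion, the holomorphic sections that are $O(d^{-k})$ form the sheaf $\sum_{a\in\N^l,\,|a|\le k}z^{-a}E$. This is a good filtration of $E[1/z_1\cdots z_l]$, because $R_i-a_i$ is invertible for $a_i\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{loss}}
Let $A=\C^N/\Z[i]^N$, with coordinates $w$, and let $\pi:X\times A\to X$ be the projection.

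\begin{lem}\label{direct}
If $G$ is $\R$-constructible on $X\times A$, and $\C$-constructible and tame near $\{x\}\times A$, then $R\pi_*G$ is tame near $x$.
\end{lem}

\begin{proof}
Consider first one circle, with coordinate $t$, over a torus $M$. Let $\delta$ be unimodal. The kernel of $\partial_t:\cE^k(\delta)\to\cE^{k+1}(\delta)$ is $\cE^k(\mu\delta)$. Take a Whitney partition $(\chi_a)$ for $\mu\delta$ and numbers $t_a$ with $\delta(x,t_a)\ge\mu\delta(x)/2$ on $\supp\chi_a$. For $g\in\cE^{k+1}(\delta)$ put
$$f(x,t)=\sum_a\chi_a(x)\int_{t_a}^tg(x,t')\,dt'.$$
By unimodality $\delta(x,t')\ge\delta(x,t)/2$ on the interval of integration. So $f\in\cE^{k+1}(\delta)$ and $\partial_tf=g$. Thus $\hbar$ kills the cokernel of $\partial_t$.

For a model $K$, let $\cB(K)$ be the graded complex of fine sheaves associated to $B\mapsto\bigoplus_k\bigoplus_i\cE^k(\delta_i\wedge d_B)$. Write $\Kos$ for the Koszul complex of commuting operators. With the notation of \eqref{push} we have maps
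$$\cB(\mu K'')\to\pi_*\Kos(\hbar\partial_t;\cB(K''))\leftarrow\pi_*\Kos(\hbar\partial_t;\cB(K'))$$
that commute with the differential operators on $M$. The second is a quasi-isomorphism. The cone of the first has null cohomology, by the preceding paragraph applied to the functions $\delta_i\wedge(d_B\circ\pi)$.

Start with a model $K'$ of $G$, apply this to the $2N$ circles of $A$, and then take the Dolbeault complex in the coordinates $z$ of $X$. The derivatives along the circles span the same space as $\partial_w,\partial_{\bar w}$. So, up to null modules, $\cN^j(R\pi_*G[2N])$ is the $j$-th cohomology of
$$\pi_*\Kos\big(\hbar\partial_w;\ \Kos(\hbar\partial_{\bar z},\hbar\partial_{\bar w};\cB(K'))\big).$$
The inner complex has cohomology $\cN^b(G)$. By the spectral sequence it suffices to show that the modules $R^a\pi_*\Kos(\hbar\partial_w;\cN^b(G))$ are tame.

The regular holonomic module $\varinjlim_k\cN^b(G)_k$ has a global good filtration near $\{x\}\times A$ \cite{KK}, \cite{Ma}. Since $A$ is compact, $\cN^b(G)$ differs from its Rees module by null modules. The direct images of the relative de Rham complex of such a Rees module under a proper projection are $\cR$-coherent. This is the filtered direct image theorem, a consequence of Grauert's theorem, see \cite[\S2.3]{Sa}.
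\end{proof}

\begin{prop}\label{tame}
Every $\C$-constructible complex is tame.
\end{prop}

\begin{proof}
The statement is local. We may assume that $G$ is a local system on one stratum of a complex stratification, extended by zero. By resolution of singularities $G$ is the direct image of $j_!L$. Here $Y\subset\Omega\times\PP^N$ is a closed submanifold, $j$ is the inclusion of the complement of a simple normal crossing divisor of $Y$, and $L$ is a local system.

There is a finite surjection $A\to(\PP^1)^N\to\PP^N$. After composing it with a generic automorphism of $\PP^N$, it is transverse to the projections of all strata of $Y$. Then $Y'=Y\times_{\PP^N}A\subset\Omega\times A$ is smooth, and the preimage of the divisor has normal crossings. Let $G'$ be the inverse image of $j_!L$ on $Y'$. The trace of the finite map $Y'\to Y$ shows that $G$ is a direct summand of $R\pi_*G'$.

Locally on $\Omega\times A$, the manifold $Y'$ is a coordinate subspace. The sequences $0\to\C_{z\ne0}\to\C\to\C_{z=0}\to0$ for its defining coordinates resolve $G'$ by sheaves as in Lemma \ref{normal}. So $G'$ is tame. We cut it off over a smaller ball and apply Lemma \ref{direct}.
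\end{proof}

For $G=\Sol\cM$ and $j\ne0$, the module $\cN^j(G)$ has limit zero, so it is null. This proves Theorem \ref{loss} for integers $s$. For real $s$, factor through $\lceil s\rceil$ and increase $r$ by one. \qed

\smallskip
For $j=0$ we obtain that locally there are a good filtration $(\cM_k)$ of $\cM$ and an integer $c$ such that the images $\cM^k$ of $H^0F^k\cM$ satisfy
\begin{equation}\label{sandwich}
\cM_{k-c}\subset\cM^k\subset\cM_{k+c}\qquad(k\in\N).
\end{equation}

\subsection{Estimates at a fixed scale}
From now on $G|_\Omega=\Sol\cM$, and $K$ is given by Proposition \ref{model}. Fix a ball $\Omega_0\Subset\Omega$ and $0<h_0<\dist(\Omega_0,X\setminus\Omega)$. For $p=(x,h)$ with $h\ne0$ put
$$a_p(y)=x+hy,\qquad G^p=a_p^{-1}G,\qquad\delta_i^p=|h|^{-1}\delta_i\circ a_p.$$
In this subsection $x\in\overline\Omega_0$ and $0<h\le h_0$.

A bounded complex $\psi$ satisfies the \emph{support condition} if each $H^j\psi$ vanishes outside a closed analytic set of codimension $\ge j$. The complex $G$ satisfies it on $\Omega$, since $G[n]$ is perverse there.

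\begin{lem}\label{limit}
Suppose that $1\wedge\delta_i^{p_\nu}\to\bar\delta_i$ uniformly on the closed unit ball, for every $i$. Then the complex $\psi=\bigoplus\C_{\{\bar\delta_i>0\}}$, with the differential of $K$, satisfies the support condition on the open unit ball.
\end{lem}

\begin{proof}
We may assume that $p_\nu$ converges to $p=(x,h)$. If $h>0$ then $\psi=G^p$. Let $h=0$. Hausdorff limits of a subanalytic family of compact sets are subanalytic \cite{LS}, so the $\bar\delta_i$ are subanalytic. By curve selection they are also the limits along a real analytic arc $p(t)=(x(t),h(t))$, with $p(0)=p$ and $h(t)>0$ for $t>0$.

Complexify the arc and put $a(t,y)=x(t)+h(t)y$. This map is a submersion for small $t\ne0$, so $a^{-1}G[n+1]$ is perverse there. Let $\Psi$ be the complex of nearby cycles of $a^{-1}G$ along $t=0$. Then $\Psi[n]$ is perverse, and $H^j\Psi_y$ is the cohomology of the Milnor fibre, see \cite[\S\S4.2, 5.2]{Di}. That is, for $0<t\ll\eps\ll1$ and $r=\sqrt{\eps^2-t^2}$,
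$$H^j\Psi_y=H^j(\overline B(y,r),G^{p(t)}).$$
For such $t$ and $\eps$, the stalks of $K_{rh(t)}$ and $K_{rh(t)/C}$ at $a(t,y)$ both equal $\psi_y$. By Proposition \ref{model}(a), $H^j\Psi_y=0$ implies $H^j\psi_y=0$.
\end{proof}

Let $\cS$ be the quotient of the sheaf $\cO^\N$ by the subsheaf $\cO_b$ of locally uniformly bounded sequences. Let $\cS^q$ be the quotient of the sheaf of sequences $(u_\nu)$ of smooth $(0,q)$-forms by the subsheaf on which $u_\nu$ and $\db u_\nu$ are locally uniformly bounded. By the Dolbeault lemma with sup norm estimates, $\cS^\bullet$ is a fine resolution of $\cS$.

\begin{lem}\label{hartogs}
If $\psi$ satisfies the support condition on an open subset of $\C^n$, then on this set $\Ext^k(\psi,\cS)=\Ext^k(\psi,\cO)=0$ for $k<0$.
\end{lem}

\begin{proof}
It suffices to show that $\mathscr H^i_Z(\cS)=\mathscr H^i_Z(\cO)=0$ for $Z$ analytic and $i<c=\operatorname{codim}Z$. Indeed, then $\Ext^{k+j}(H^j\psi,\cS)=0$ for all $j$, and likewise for $\cO$. By induction on $\dim Z$ we may assume $Z=\{z_1=\dots=z_c=0\}$.

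The sheaves $\cO_b$ and $\cO^\N$ consist of the holomorphic functions with values in the Fr\'echet spaces $\ell^\infty$ and $\C^\N$. They are acyclic on Stein open sets \cite{Bu}. So the usual \v Cech computation for $\cO$ on a polydisc applies to both. Their cohomology with support in $Z$ is concentrated in degree $c$, where it consists of Laurent series with negative exponents in $z_1,\dots,z_c$. The map between these two spaces of series is injective, and the claim for $\cS$ follows.
\end{proof}

Let $\eta\ge0$ be a compactly supported $1$-Lipschitz function on $\C^n$, not necessarily subanalytic. Let $A_p(\eta,\eps)$ be the complex built as in \eqref{complex} from all smooth forms on the sets $\{\delta_i^p\wedge\eta>\eps\}$. We write $\|\cdot\|$ for the sup norm, which may be infinite. In an expression $u-Dv$, the element $u$ is restricted to the domain of $v$.

\begin{lem}\label{ball}
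For every $\eps>0$ there are $\eps'\in(0,\eps)$ and $C$ with the following property. Let $p$ be arbitrary, let $\eta$ be supported in the closed unit ball, and let $u\in A_p(\eta,\eps')$ have negative degree and $\|Du\|\le1$. Then $\|u-Dv\|\le C$ for some $v\in A_p(\eta,\eps)$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $p_\nu,\eta_\nu,u_\nu$ for $\eps'=1/\nu$ and $C=\nu$. By the Arzel\`a--Ascoli theorem we may assume that $1\wedge\delta_i^{p_\nu}\to\bar\delta_i$ and $\eta_\nu\to\bar\eta$ uniformly on the ball. Put $U_i=\{\bar\delta_i\wedge\bar\eta>0\}$.

Every compact subset of $U_i$ lies in the $i$-th domain of $u_\nu$ for large $\nu$. Changing finitely many terms does not affect a section of $\cS^q$. So $(u_\nu)$ defines an element of $\bigoplus\cS^q(U_i)$. It is a cocycle: $Du_\nu$ is bounded, and so is $\db Du_\nu$ because $D^2=0$. This complex computes $\Ext^\bullet(\psi,\cS)$ on $\{\bar\eta>0\}$. By Lemmas \ref{limit} and \ref{hartogs} the cocycle is a coboundary. Lifting a primitive, we get forms $v_\nu$ on the $U_i$ such that $u_\nu-Dv_\nu$ is bounded on each compact set, uniformly for large $\nu$. But for large $\nu$ the compact set $\{\bar\delta_i\wedge\bar\eta\ge\eps/2\}$ contains $\{\delta_i^{p_\nu}\wedge\eta_\nu>\eps\}$. This is a contradiction.
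\end{proof}

\begin{lem}\label{global}
There are $\eps_0\in(0,1)$ and $C$ with the following property. Let $a_p(\supp\eta)\subset\overline\Omega_0$, and let $u\in A_p(\eta,\eps_0)$ satisfy one of the conditions:
\begin{enumerate}
\item[(a)] $\deg u<0$ and $\|Du\|\le1$;
\item[(b)] $\deg u=0$, and after restriction to any open unit ball centred in $\supp\eta$ there is $v$ with $\|u-Dv\|\le1$.
\end{enumerate}
Then $\|u-Dv\|\le C$ for some $v\in A_p(\eta,1)$.
\end{lem}

\begin{proof}
Take a maximal $1/2$-separated set $\{y_a\}\subset\supp\eta$ and put $\eta_a(y)=\eta(y)\wedge(0\vee(1-|y-y_a|))$. Then $\max\eta_a\ge\eta\wedge1/2$. Colour the points, with a number of colours depending only on $n$, so that unit balls of the same colour are disjoint. Let $\theta_k$ be the maximum of the $\eta_a$ of the first $k$ colours. We show by induction on $k$ that for every $\eps$ there are $\eps_0$ and $C$ such that the conclusion holds with $v\in A_p(\theta_k,\eps)$. The last $k$ and $\eps=1/4$ give the lemma. For a single colour the claim follows from (b) or from Lemma \ref{ball}.

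Let $\theta=\theta_k$, and let $\theta'$ be the maximum of the $\eta_a$ of the next colour. Given $\eps$, take $\eps'$ from Lemma \ref{ball}. For $\eps_0$ small there are $v\in A_p(\theta,\eps')$ and $v'\in A_p(\theta',\eps')$ with $u-Dv$ and $u-Dv'$ bounded. All bounds here are independent of $p$, $\eta$ and $u$. The difference $v-v'$ has negative degree and bounded differential. Applying Lemma \ref{ball} in each ball of the new colour, we get
$$v-v'=Dw+e\quad\text{in }A_p(\theta\wedge\theta',\eps),$$
with $e$ bounded. Also $De=D(v-v')$ is bounded. Take a smooth function $0\le\chi\le1$ with $|d\chi|\le C/\eps$, equal to $1$ where $\theta-\theta'\ge\eps$ and to $0$ where $\theta'-\theta\ge\eps$. The two expressions
$$v-D((1-\chi)w)-(1-\chi)e,\qquad v'+D(\chi w)+\chi e$$
agree on their common domain. With the cut off terms extended by zero, they define $v''\in A_p(\theta\vee\theta',3\eps)$, and $u-Dv''$ is bounded.
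\end{proof}

Derivatives can be controlled too. Cutting off the Bochner--Martinelli kernel gives convolution operators $\Theta$ and $\varphi$ with $D\Theta+\Theta D=1-\varphi$. Their kernels are supported in the unit ball; that of $\Theta$ is integrable and that of $\varphi$ is smooth. In $A_p(\eta,2)$ we have
\begin{equation}\label{smooth}
u-D(\varphi v+\Theta u)=\varphi(u-Dv)+\Theta Du.
\end{equation}
Each derivative of the right hand side is bounded in terms of $\|u-Dv\|$ and the corresponding derivative of $Du$.

\subsection{Proof of Theorem \ref{good}(1)}
We now combine the scales, as in real interpolation. For $0<s<\infty$ consider the sequences $(f_k)_{k\in\N}$ with $f_k$ smooth on $\{\delta>c2^{-k}\}$ and $|\partial^\alpha f_k|\le C_\alpha2^{k(s+|\alpha|)}$. Let $T^s(\delta)$ be the inductive limit of these spaces as $c\to\infty$. Define $T^\infty(\delta)$ in the same way without bounds. For $0<s\le\infty$ the sequence
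$$0\to\cE^s(\delta)\to T^s(\delta)\xrightarrow{\ (f_{k+1}-f_k)\ }T^s(\delta)\to0$$
is exact and functorial in $\delta$. Exactness on the left is clear. A preimage of $(g_k)$ is $f_k=\sum_{j<k}\chi_jg_j$. Here $\chi_j$ is supported in $\{\delta>c2^{-j}\}$, equals $1$ on $\{\delta>3c2^{-j}\}$, and satisfies $|\partial^\alpha\chi_j|\le C_\alpha2^{j|\alpha|}$. The bound on $f_k$ uses $s>0$.

Let $B\subset\Omega_0$ be a ball of radius at most $h_0$, and write $A^s=A^s(B)$. Let $T^s$ be the complex \eqref{complex} with $T$ in place of $\cE$. We get an exact sequence
$$0\to A^\infty/A^s\to T^\infty/T^s\to T^\infty/T^s\to0.$$
Let $(u_k)$ be a cocycle of $T^\infty/T^s$ of negative degree, defined for the constant $c$. Put $h_k=c2^{-k}/\eps_0$ and $p_k=(x,h_k)$, with $x$ the centre of $B$. All derivatives of $h_k^sa_{p_k}^*Du_k$ are bounded uniformly in $k$. Apply Lemma \ref{global}(a), with $\eta=h_k^{-1}d_B\circ a_{p_k}$, and then \eqref{smooth}. We get $v_k$ on the sets $\{\delta_i\wedge d_B>2h_k\}$ with $(u_k-Dv_k)\in T^s$. (For $h_k>h_0$ these sets are empty.) So $H^j(T^\infty/T^s)=0$ for $j<0$. Consequently
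\begin{equation}\label{vanish}
H^j(A^\infty/A^s)=0\quad(j<0),\qquad H^0(A^\infty/A^s)\hookrightarrow H^0(T^\infty/T^s).
\end{equation}
Thus $H^jA^s\to H^jA^\infty=\Ext^j(G|_B,\cO_B)$ is injective for $j\le0$. The target vanishes for $j<0$ by Lemma \ref{hartogs}. For $j=0$ the induced map of sheaves factors through $\cM$. This proves (1). \qed

\smallskip
We regard a section $m$ of $\cM$ as a morphism $G\to\cO$, and denote by $m^p:G^p\to\cO$ its pull-back. Let $m$ be represented near $\overline B$ by a cocycle $u$. Lemma \ref{global}(b), \eqref{smooth} and the injection in \eqref{vanish} give the following criterion.

\begin{lem}\label{criterion}
Suppose that there is $C$ such that for all $p=(x,h)$, with $x\in\overline B$ and $h>0$ small, there is $v$ with $\|a_p^*u-Dv\|\le Ch^{-s}$ on the sets $\{|y|<1,\ \delta_i^p>\eps_0\}$. Then $m\in\cM^s(B)$.
\end{lem}

\subsection{Periods}\label{periods}
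Fix $x_0\in\Omega_0$. We now let $p=(x,h)$ vary in a small polydisc $P$ around $(x_0,0)$ in $X\times\C$. Let $\Lambda\subset\Omega\times\PP^{n-1}$ be the projectivized characteristic variety of $\cM$. It has dimension at most $n-1$. For $h\ne0$, the projectivized microsupport of $G^p$ is $\Lambda_p=\{(y,\xi);\ (a_p(y),\xi)\in\Lambda\}$. The next lemma is a flattening statement of the kind used in \cite{Sab}.

\begin{lem}\label{flat}
For $P$ small there is a proper modification $S\to P$, bijective over $h\ne0$, with the following properties. The space $S$ is smooth, and $E=\{h=0\}\subset S$ is a simple normal crossing divisor. For every $q\in E$, the set $\Lambda_q\subset\C^n\times\PP^{n-1}$ of limits of points of $\Lambda_p$, as $p\to q$ in $S\setminus E$, is analytic of dimension at most $n-1$.
\end{lem}

\begin{proof}
For $0\le k\le n-1$ let $H$ run over the linear subspaces of codimension $k$ in $\PP^{n-1}$. The set $J_k$ of pairs $(z,H)$ such that $\{z\}\times H$ meets $\Lambda$ is analytic. Its fibre over a generic $H_0$ has dimension at most $n-1-k$. Choose a linear map $\ell_0:\C^n\to\C^{n-k}$ that is finite on the germ of this fibre at $x_0$. Then $(z,H,\ell)\mapsto(\ell z,H,\ell)$ is finite on $\{(z,H)\in J_k\}$ near $(x_0,H_0,\ell_0)$, and its image has positive codimension. So there is a nonzero holomorphic germ $F_k$ with $F_k(\ell z,H,\ell)=0$ for $(z,H)\in J_k$.

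Expand $F_k(\ell(x+hy),H,\ell)$ in a power series in $(y,H,\ell)$ at $(0,H_0,\ell_0)$. The coefficients generate a coherent ideal on $P$ with no zeros outside $h=0$. Let $S$ principalize these $n$ ideals and $(h)$. Near $q\in E$ divide by a generator of the ideal, and then put $p=q$. We get a holomorphic function $\tilde F_k(y,H,\ell)\not\equiv0$ that depends on $y$ only through $\ell y$. By passage to the limit it vanishes whenever $(y,\xi)\in\Lambda_q$ and $\xi\in H$.

The set $\Lambda_q$ is a fibre of the closure of $\bigcup_{p\notin E}\{p\}\times\Lambda_p$, so it is analytic. Suppose that it has a component of dimension $\ge n$. Its image $W\subset\C^n$ has dimension $n-k$ for some $k\le n-1$. The fibres over $W$ have dimension $\ge k$, so they meet every $H$. Thus $\tilde F_k$ vanishes for $y\in W$. For generic $\ell$ the set $\ell(W)$ has interior points, so $\tilde F_k\equiv0$. This is a contradiction.
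\end{proof}

A \emph{grid} is a real affine image of a fixed periodic triangulation of $\C^n$. Fix $\eps\le1$, $R\ge1$ and a grid whose simplices have diameter at most $\eps/8$. For $h\ne0$ let $U_i$ be the union of the open stars of the vertices $v$ with $|v|<R+1$ and $\delta_i^p(v)>\eps/2$. Then
\begin{equation}\label{approx}
\begin{gathered}
U_i\text{ contains the $\eps/8$-neighbourhood of }\{|y|\le R,\ \delta_i^p\ge\eps\},\\
\overline U_i\subset\{|y|<R+2,\ \delta_i^p>\eps/4\}.
\end{gathered}
\end{equation}
We call $Q(p)=\bigoplus\C_{U_i}$, with the differential of $K$, an \emph{$(\eps,R)$-approximation}. The inclusions give a morphism $\gamma_p:Q(p)\to G^p$. Only finitely many complexes $Q$ occur, and each set $\{p;\ Q(p)=Q\}$ is subanalytic. Over a neighbourhood of this set the $\gamma_p$ are the restrictions of a single morphism of complexes on the space of the variables $(p,y)$.

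The space $\Hom(Q,\cO)$ is $H^0$ of the Fr\'echet complex of smooth forms on the $U_i$. We give it the quotient topology, which need not be Hausdorff. A morphism $Q\to Q'$ in the derived category induces a continuous map of these spaces. Indeed, a common subanalytic triangulation represents it by a roof of complexes of sums of sheaves $\C_U$, and a quasi-isomorphism of Fr\'echet complexes induces topological isomorphisms by the open mapping theorem.

Let $q\in E$ lie over $x_0$. The real cosphere bundle of $\C^n$ has dimension $4n-1$, and the real affine group acts on it transitively. The conormals to the simplices of a grid have dimension $2n-1$, and the preimage of $\Lambda_q$ has dimension at most $2n-1$. Hence there is a grid of mesh at most $\eps_0/8$ whose closed conormals avoid $\Lambda_q$. By compactness there are a coordinate polydisc $V\ni q$, relatively compact in a chart, and $\beta\in(0,1)$ with the following property. Over $\{|y|\le3\}$ these conormals avoid $\Lambda_{(x+hb,h)}$ for all $(x,h)\in V\setminus E$ and $|b|\le\beta$.

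Let $Q$ be any of the $(\eps_0,1)$-approximations for this grid. On the open set of $p$ where the microsupports of $Q$ and $G^p$ meet only in the zero section, $R\Hom(Q,G^p)$ is locally constant. This follows from the microsupport bounds for $\RHom$ and for proper direct images \cite[\S5.4]{KS1}. In particular $\Hom(Q,G^p)$ is a local system of finite rank on $V\setminus E$. Write $E\cap V=\{t_1\cdots t_l=0\}$. We cover $V\setminus E$ by the simply connected \emph{sectors} $\{t_i\notin c_i\R_{\ge0},\ i\le l\}$, $c_i=\pm1$.

Choose finitely many such $V$, and open sets $V'\Subset V$ that cover the part of $E$ over $x_0$. They cover $E$ over a neighbourhood $X_0$ of $x_0$. None of these choices depends on $s$. Let $f$ be the restriction of $x$ to $E$; it is proper. A \emph{period} of a local section $m$ of $\cM$ is a function
$$p\mapsto\theta(m^p\circ\gamma)$$
on a sector of some $V$. Here $Q$ is as above, $\gamma$ is a flat section of $\Hom(Q,G^p)$, and $\theta$ is a continuous linear form on $\Hom(Q,\cO)$. We consider it for those $p$ for which $m$ is defined on $\overline B(x,5|h|)$.

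\begin{prop}\label{growth}
Let $s>0$, let $W$ be open and $m\in\cM(W)$.
\begin{enumerate}
\item[(a)] The periods of $m$ are holomorphic. If $m\in\cM^s(W)$, they are $O(|h|^{-s})$ near every point of $V\cap f^{-1}(W)$.
\item[(b)] If $W\subset X_0$ and, for every $V$, all periods of $m$ are $O(|h|^{-s})$ near every point of $V'\cap f^{-1}(W)$, then $m\in\cM^s(W)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $b\mapsto R\Hom(Q,G^{(x+hb,h)})$ is locally constant on $\{|b|\le\beta\}$, every morphism $Q\to G^p$ lifts to $a_p^{-1}G^{(\beta|h|)}$. By Proposition \ref{model}(b) it lifts to $a_p^{-1}K_{\eps|h|}$, where $\eps=\beta/C$. Let $Q'(p)$ be the $(\eps,3)$-approximations for some fine grid, with their maps $\gamma'_p$. Since $Q$ is supported in $\{|y|<3\}$, \eqref{approx} shows that
$$\gamma'_p\circ{}:\Hom(Q,Q'(p))\to\Hom(Q,G^p)$$
is surjective. A sector is a finite union of connected subanalytic pieces on which $Q'(p)$ is constant. On each piece this linear map is constant in a flat frame. So there $\gamma=\gamma'_p\circ\kappa$ with a fixed $\kappa:Q\to Q'$, and the period is a fixed continuous linear form evaluated on $m^p\circ\gamma'_p$.

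Let the cocycle $u$ represent $m$. Then $m^p\circ\gamma'_p$ is represented by $a_p^*u$. If $m\in\cM^s$ we can locally take $u\in A^s$. By \eqref{approx}, $|h|^sa_p^*u$ is then bounded in the Fr\'echet complex of $Q'$. This gives the estimate. The formula for the period remains valid in a neighbourhood of the piece. The map $(p,y)\mapsto a_p(y)$ is holomorphic, so the pull-back of $u$ is a cocycle in $(p,y)$. Hence the derivatives of $a_p^*u$ with respect to $\bar p$ are coboundaries, and the period is holomorphic.

(b) Take a small closed ball $\overline B\subset W$. For small $h_1$, the compact set $\{x\in\overline B,\ |h|\le h_1\}\subset S$ is a union of compact subsets of the $V'$. On these, each period multiplied by $|h|^s$ is bounded. On the part of a sector where $Q(p)=Q$, the section $\gamma_p$ is flat. This part is subanalytic, so $\gamma_p$ takes finitely many values in a flat frame. Thus for each $Q$ the elements $|h|^sm^p\circ\gamma_p$ form a weakly bounded subset of $\Hom(Q,\cO)$. By the uniform boundedness principle it is bounded for every continuous seminorm. Take the quotient of the sup norm on the compact sets $\{\dist(\cdot,\C^n\setminus U_i)\ge\eps_0/8\}$. By \eqref{approx} this is the hypothesis of Lemma \ref{criterion}.
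\end{proof}

\subsection{A coherence criterion}
The conditions in Proposition \ref{growth} are given only on open pieces of $E$, so Grauert's theorem does not apply to them. We use instead that they do not change when the pieces shrink.

Let $f:E\to X_0$ be a proper holomorphic map from a manifold to a neighbourhood of $x_0\in\C^n$. Let $V'_a\subset V_a$ be finitely many open subsets of $E$ with $\overline{V'_a}\subset V_a$. Fix an integer $L$. On each $V_a$ let there be given a family, possibly infinite, of \emph{tests}
$$g\mapsto\sum_{|\alpha|\le L}\langle\lambda_\alpha,(\partial^\alpha g)\circ f\rangle,\qquad g\in\cO^k_{X_0},$$
with $\lambda_\alpha:V_a\to\C^k$ holomorphic.

\begin{lem}\label{coherent}
Let $\cN\subset\cO^k_{X_0}$ be a submodule. Suppose that for every open $W$ and every $g\in\cO^k(W)$ the following are equivalent: $g\in\cN(W)$; all tests of $g$ vanish on the sets $V_a\cap f^{-1}(W)$; all tests of $g$ vanish on the sets $V'_a\cap f^{-1}(W)$. Then $\cN$ is coherent near $x_0$.
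\end{lem}

\begin{proof}
Suppose that a coherent $\cN'\subset\cO^k$ contains $\cN$ and equals it outside an analytic set $Z$ of dimension at most $d$. At the start $\cN'=\cO^k$ and $Z=X_0$. It suffices to lower $d$ by one, shrinking $X_0$ if necessary.

On a component of $E$ that is not mapped into $Z$, the tests kill $\cN'$ by density. Let $E'$ be the union of the other components. The tests on $E'$ kill $\mathscr J=\mathscr I_Z^{L+1}\cN'$, so $\mathscr J\subset\cN$. We may assume that $X_0$ is a polydisc with a projection $\pi:X_0\to\Delta^d$ that is finite on $Z$. Put
$$\cP=\pi_*(\cN'/\mathscr J)\ \supset\ \cP'=\pi_*(\cN/\mathscr J),\qquad\phi=\pi\circ f:E'\to\Delta^d.$$
Then $\cP$ is coherent and $\phi$ is proper. Choose sections $g_1,\dots,g_r$ of $\cN'$ that form a basis of $\cP$ outside a nowhere dense analytic set $\Sigma$. Enlarge $\Sigma$ so that it contains the images of the components of $E'$ that do not dominate $\Delta^d$, and discard these components. On the others $\phi$ is equidimensional over the complement of an analytic set $\Sigma_2$ of codimension at least $2$.

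Let $w_0\notin\Sigma_2$; it may lie in $\Sigma$. Each point of $\overline{V'_a}\cap\phi^{-1}(w_0)$ has a neighbourhood $U\subset V_a$ with a finite surjection $(\phi,\tau)$ onto a product of polydiscs $D\times D'$. Such a map between manifolds is flat, so we may assume that the direct image of $\cO_U$ is free. After shrinking $D$, finitely many such $U$ cover all the sets $\overline{V'_a}\cap\phi^{-1}(D)$.

Let $c=(c_\mu)$ be holomorphic on an open subset of $D\setminus\Sigma$. By the hypothesis, $\sum c_\mu g_\mu\in\cP'$ if and only if its tests vanish over this subset on these finitely many $U$. The tests have the form $\sum\lambda_{\alpha\mu}\,(\partial^\alpha c_\mu)\circ\phi$. Expand the $\lambda_{\alpha\mu}$ in a basis of the direct image of $\cO_U$, and then in powers of $\tau$. The condition becomes a family of differential equations, which we write as
$$\sum_\alpha\partial^\alpha\langle\lambda'_\alpha,c\rangle=0,\qquad\lambda'_\alpha\in\cO(D)^r.$$
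The solution sheaf $\cP'$ is a module, so we may replace $c$ by its product with any polynomial. Therefore on $D\setminus\Sigma$ it is defined by the linear equations $\langle\lambda'_\alpha,c\rangle=0$.

The span of the $\lambda'_\alpha$ over the meromorphic functions is the annihilator of $\cP'$. So these spans glue to a meromorphic map from $\Delta^d\setminus\Sigma_2$ to a Grassmannian. By Levi's theorem it extends over $\Sigma_2$. Hence outside $\Sigma$ the sheaf $\cP'$ is the kernel of a matrix of functions meromorphic on $\Delta^d$. The sections of $\cP$ that belong to $\cP'$ outside $\Sigma$ therefore form a coherent subsheaf. It is stable under $\pi_*\cO$, so it equals $\pi_*(\cN''/\mathscr J)$ for a coherent $\cN''$. We have $\cN\subset\cN''$, with equality outside $Z\cap\pi^{-1}(\Sigma)$. This set has dimension less than $d$.
\end{proof}

\subsection{Proof of Theorem \ref{good}(2)}
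In Subsection \ref{periods} take $P$ so small that all the balls $\overline B(x,5|h|)$ lie in an open set on which \eqref{sandwich} holds and each $\cM_k$ has finitely many generators. Given $s>0$, choose sections $m_1,\dots,m_k$ whose $\cO$-span contains $\cM^s$. They lie in $\cM^b$ for some integer $b>0$. Let $\cN\subset\cO^k$ be the sheaf of those $g$ for which $m=\sum g_\mu m_\mu\in\cM^s$.

Fix $V$, $Q$ and $\theta$. The map $\gamma\mapsto\theta(m^p\circ\gamma)$ is a holomorphic section of the flat bundle dual to $\Hom(Q,G^p)$. In a multivalued flat frame such a section is written $t_1^{R_1}\cdots t_l^{R_l}\omega(t)$. Here the $R_i$ are commuting constant matrices determined by the monodromy, and $\omega$ is single valued. Let $\omega_{\mu\alpha}$ correspond to the section $\gamma\mapsto\theta(y^\alpha m_\mu^p\circ\gamma)$. By Proposition \ref{growth}(a) it is meromorphic on $V$, with poles along $E$ of order bounded independently of $\theta$. Put
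$$\omega_g=\sum_\mu\sum_{|\alpha|<b}\frac{h^{|\alpha|}}{\alpha!}\,\partial^\alpha g_\mu(x)\,\omega_{\mu\alpha}.$$
The remainder in Taylor's formula for $g_\mu(x+hy)$ is $O(|h|^b)$. By the proof of Proposition \ref{growth}(a), it contributes $O(1)$ to the periods of $m$. So these periods are $O(|h|^{-s})$ if and only if $t^R\omega_g$ is.

Decompose into the joint generalized eigenspaces of the $R_i$. On one of them write $R_i=\alpha_i+N_i$ with $N_i$ nilpotent, and let $\omega$ be the component of $\omega_g$. Let $\nu_i\ge1$ be the order of $h$ along $t_i=0$. Near a point of $E$ we have $t^R\omega=O(|h|^{-s})$ on sectors if and only if, for every $i$ such that $t_i$ vanishes at that point,
\begin{equation}\label{orders}
\ord_{t_i}\omega+\operatorname{Re}\alpha_i+s\nu_i\ge0,\qquad\ord_{t_i}N_i\omega+\operatorname{Re}\alpha_i+s\nu_i>0.
\end{equation}
Necessity is seen at generic points of $t_i=0$. For sufficiency expand
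$$t^R\omega=t^\alpha\sum_{j\in\N^l}(\log t)^jN^j\omega/j!.$$
By the strict inequalities, each power of $\log t_i$ comes with a positive power of $|t_i|$ to spare.

The conditions \eqref{orders} say that finitely many Laurent coefficients with respect to $t_i$ vanish on $t_i=0$. After multiplication by powers of the other $t_j$, these coefficients are tests in $g$ of bounded order on the disjoint union of the components of $E$. Proposition \ref{growth} is exactly the hypothesis of Lemma \ref{coherent} over $X_0$. Hence $\cN$ is coherent near $x_0$, and so is its image $\cM^s$.

Finally $\cD_1\cM^s\subset\cM^{s+1}$ by construction. Thus $(\cM^{s+k})_k$ is an exhaustive filtration by coherent subsheaves, compatible with that of $\cD_X$. By \eqref{sandwich} it is contained in a shift of a good filtration. Since $\cR$ is Noetherian, it is good. \qed

\subsection{Proof of Theorem \ref{jumps}}
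The finitely many pairs $(\alpha_i,\nu_i)$ in \eqref{orders} do not depend on $s$, and neither does $X_0$. The set of $s$ for which some $\operatorname{Re}\alpha_i+s\nu_i$ is an integer is finite modulo $\Z$. Suppose that $[s,t]$ avoids it, and use the same generators $m_\mu$ for $s$ and $t$. Then the conditions \eqref{orders} for $s$ and $t$ coincide, so $\cM^s=\cM^t$ on $X_0$. The first statement follows by compactness.

Let now $\cM=\cO_{\C^2}[1/z]$, with coordinates $(z,w)$, so that $G=\C_{z\ne0}$. By Subsection \ref{nc}, $F^s\cM$ is computed by the forms on $z\ne0$ with growth measured by $|z|$. Put $\beta=k-t$ and $\beta'=k-s$, so $0<\beta<\beta'<1$. Let $v=(|z|^2+|w|^2)^{\beta/2}$. The closed form $z^{-k}\db v$ defines a germ in $H^1F^t\cM$ at the origin.

Suppose that this germ comes from $H^1F^s\cM$. Then there is $u=O(|z|^{-t})$ with $z^{-k}\db v-\db u=O(|z|^{-s-1})$. The function $v'=v-z^ku$ extends continuously to $z=0$, and
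$$v'(0,w)=|w|^\beta,\qquad|\db v'|\le C|z|^{\beta'-1}.$$
Let $v_r(w)$ be the mean of $v'(\cdot,w)$ on $|z|=r$. The Cauchy--Green formula in $z$ gives $v_r(w)=|w|^\beta+O(r^{\beta'})$. Also $|\partial v_r/\partial\bar w|\le Cr^{\beta'-1}$. So by the same formula in $w$, the mean of $v_r$ on $|w|=r$ equals $v_r(0)+O(r^{\beta'})$. Therefore $r^\beta=O(r^{\beta'})$ as $r\to0$, which is false. \qed

\end{document}
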